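\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\newcommand{\z}{{\tt z}}
\newcommand{\Tr}{\operatorname{Tr}_{q/2}}

\begin{document}

\title[Permutation Trinomials and a Conic]
{Determination of Hou's Permutation Trinomials by Counting Points on a Conic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f=a\x+b\x^q+\x^{2q-1}$ with $a,b\in\F_q$. Hou determined the pairs $(a,b)$ for
which $f$ permutes $\F_{q^2}$. We give a short elementary proof of his classification
that treats all $q$ at once. We attach a plane conic to $f$ and show that $f$ is a
permutation essentially when this conic has rational points on each of about $q/2$
prescribed lines. Both necessity and sufficiency follow quickly, the former because an
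absolutely irreducible conic has at most $q+1$ rational points. The proof needs no
power sums, no Hasse--Weil bound and no machine computation.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $q$ be a prime power and $\F_q$ the field of order $q$. By a permutation polynomial
(PP) of a finite field we mean a polynomial that acts bijectively on that field.

This paper concerns the trinomials $f=a\x+b\x^q+\x^{2q-1}$ with $a,b\in\F_q$. After
settling the cases $b=0$ and $a=-1$ in \cite{Hou1,Hou2}, Hou \cite{Hou3} found all such
$f$ that are PPs of $\F_{q^2}$. His results are recalled below as Theorem~A ($q$ odd)
and Theorem~B ($q$ even). He obtains necessity from Hermite's criterion, by evaluating
power sums of $f$ through a series of binomial identities. He obtains sufficiency from a
machine factorization of a discriminant. Both directions need further arguments in
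characteristic $2$. The sequel \cite{Hou4} extends the results to $a,b\in\F_{q^2}$ by
the same strategy.

A second approach, due to Zieve \cite{Zie09,Zie13}, replaces $f$ by a rational function
$g$ of degree at most $3$ acting on the $(q+1)$th roots of unity. As reported in
\cite[\S1]{Hou4}, Zieve proved sufficiency in this way. Necessity can now be derived
from the classification of permutation rational functions of degree $3$, due to
Ferraguti and Micheli \cite{FM} and reproved in \cite{DZ1,Hou5}. Along these lines, Ding
and Zieve \cite{DZ2} proved a theorem that contains Theorem~B, and Li and Tang \cite{LT}
treated a larger family of polynomials in every characteristic. The short proofs of the
degree $3$ classification in \cite{DZ1} rest on a consequence of the Hasse--Weil bound
for $q>9$ and on a computer check for $q\le 9$. One must then still convert normal forms,
which depend on $q$ modulo $3$, into conditions on $a$ and $b$.

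The proof given here is independent of that classification. Its first two steps are not
new. We pass from $f$ to $g$ as Zieve does, and we consider the quadratic that remains
when the root $u$ is removed from the equation $g(\x)=g(u)$. As $u$ varies, this
quadratic defines a curve, in general of genus one, and it is customary to apply the
Hasse--Weil bound to it; see for example \cite{Bar}. Our observation is that after the
variable is rescaled, the quadratic depends only on $u+u^{-1}$ and defines a
\emph{conic} over $\F_q$. If $f$ is a PP, then a direct count of points shows that the
conic is reducible, with the single exception $(a,b)=(3,0)$. The same conic gives
sufficiency, and small fields need no separate treatment.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statements of Theorems A and B}

Throughout the paper, $a,b\in\F_q$ and $f=a\x+b\x^q+\x^{2q-1}$.

\medskip
\noindent{\bf Theorem A} (Hou \cite{Hou3}){\bf .}
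{\em For odd $q$, the polynomial $f$ permutes $\F_{q^2}$ in the following cases and in
no others.
\begin{itemize}
  \item[(i)] $b^2=a^2+3a$, and $a(a-1)$ is a nonzero square in $\F_q$.
  \item[(ii)] $a=1$, and $b^2-4$ is a nonzero square in $\F_q$.
  \item[(iii)] $(a,b)=(3,0)$ and $q\equiv-1\pmod 6$.
  \item[(iv)] $(a,b)=(0,0)$ and $q\equiv 1,3\pmod 6$.
\end{itemize}}

\medskip
\noindent{\bf Theorem B} (Hou \cite{Hou3}){\bf .}
{\em For even $q$, the polynomial $f$ permutes $\F_{q^2}$ in the following cases and in
no others, where $\Tr$ is the trace from $\F_q$ to $\F_2$.
\begin{itemize}
  \item[(i)] $q>2$, $a\ne1$, $b^2=a^2+a$, and $\Tr(\frac1{a+1})=0$.
  \item[(ii)] $q>2$, $a=1$, $b\ne0$, and $\Tr(\frac1b)=0$.
\end{itemize}}

\medskip
We prove the two theorems together. Put
\[
h=\x^2+b\x+a,\qquad \Delta=(a-1)(b^2-a^2-3a).
\]

\begin{thm}\label{T2.1}
For any prime power $q$, the polynomial $f$ is a PP of $\F_{q^2}$ if and only if one of
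the following holds.
\begin{itemize}
  \item[(I)] $\Delta=0$, and $h$ has two distinct roots in $\F_q$.
  \item[(II)] $(a,b)=(0,0)$ and $3\nmid q+1$.
  \item[(III)] $(a,b)=(3,0)$ and $q\equiv-1\pmod 6$.
\end{itemize}
\end{thm}

Theorem~\ref{T2.1} is proved in Section~\ref{s3}, and Theorems A and B are read off from
it in Section~\ref{s4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T2.1}}\label{s3}

\subsection{Reduction to a conic}\

\medskip
Write $\bar x=x^q$ for $x\in\F_{q^2}$, and let
\[
\mu=\{u\in\F_{q^2}:u\bar u=1\},\qquad T=\{u+\bar u:u\in\mu\}\subset\F_q.
\]
The group $\mu$ is cyclic of order $q+1$, and $\mu\cap\F_q=\{\pm1\}$. The fibers of the
map $\mu\to T$, $u\mapsto u+\bar u$, are the sets $\{u,\bar u\}$; in particular
$|T|\ge2$. Note also that a monic quadratic over $\F_q$ either has two distinct roots in
$\F_q$ or equals $(\x-z)(\x-\bar z)$ for some $z\in\F_{q^2}$, but not both.

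The first lemma is a special case of a standard criterion \cite[Lemma~2.1]{Zie09},
written in the manner of \cite{Zie13}.

\begin{lem}\label{L3.1}
The polynomial $f$ is a PP of $\F_{q^2}$ if and only if $h$ has no root in $\mu$ and the
function
\[
g(u)=\frac{u^3+bu^2+au}{au^2+bu+1}
\]
is injective on $\mu$. (For $u\in\mu$, the denominator equals $u^2\,\overline{h(u)}$.)
\end{lem}

\begin{proof}
The map $x\mapsto x^{q-1}$ identifies $\F_{q^2}^*/\F_q^*$ with $\mu$. Since
$f(x)=xh(x^{q-1})$, the polynomial $f$ has no root in $\F_{q^2}^*$ exactly when $h$ has
no root in $\mu$. Assume that this is so. As $f(cx)=cf(x)$ for $c\in\F_q$, each coset of
$\F_q^*$ is mapped by $f$ bijectively onto a coset. The induced map on $\mu$ is
$u\mapsto u\,\overline{h(u)}/h(u)=1/g(u)$.
\end{proof}

Our conic is defined by the polynomial
\begin{equation}\label{P}
P(\y,\z)=\z^2+(b\y+b^2-a^2+1)\z+a\y^2+b(a+1)\y+b^2+(a-1)^2 .
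\end{equation}

\begin{lem}\label{L3.2}\
\begin{itemize}
  \item[(i)] The polynomial $f$ is a PP of $\F_{q^2}$ if and only if $h$ has no root in
  $\mu$ and $P(y,\z)$ splits over $\F_q$ for every $y\in T$.
  \item[(ii)] If $f$ is a PP of $\F_{q^2}$, $u\in\mu$, and $P(u+\bar u,\z)$ has a double
  root, then $b=au^3-3u$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{L3.1}, we may assume that $h$ has no root in $\mu$.

\medskip
$1^\circ$ Let $u\in\mu$, $y=u+\bar u$ and $t=g(u)$. Over an algebraic closure of $\F_q$,
write
\begin{equation}\label{cubic}
\x^3+b\x^2+a\x-t(a\x^2+b\x+1)=(\x-u)(\x-v)(\x-w).
\end{equation}
An element of $\mu$ is a root of this cubic exactly when $g$ maps it to $t$. Comparing
coefficients gives
\begin{equation}\label{vieta}
u+v+w=at-b,\qquad uvw=t.
\end{equation}
Put $\lambda=au+b+\bar u=u\,\overline{h(u)}\ne0$. Then $\bar\lambda=u+b+a\bar u$ and
$t=u\bar\lambda/\lambda$, so \eqref{vieta} yields
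\begin{align*}
\lambda v+\lambda w&=au\bar\lambda-(b+u)\lambda=-(by+b^2-a^2+1),\\
\lambda v\cdot\lambda w&=\lambda\bar\lambda=ay^2+b(a+1)y+b^2+(a-1)^2.
\end{align*}
That is,
\[
P(y,\z)=(\z-\lambda v)(\z-\lambda w).
\]
In particular $v,w\in\F_{q^2}^*$. Since $\lambda w=\bar\lambda/v$, we have
\begin{equation}\label{conj}
v\in\mu\iff\lambda w=\overline{\lambda v},
\end{equation}
and likewise with $v$ and $w$ interchanged.

\medskip
$2^\circ$ Assume that $f$ is a PP and that $P(y,\z)$ does not have two distinct roots in
$\F_q$. Then $\lambda v$ and $\lambda w$ are conjugate, so $v,w\in\mu$ by \eqref{conj}.
As $g$ is injective, $v=w=u$. Hence $\lambda u=\overline{\lambda u}\in\F_q$, so
$P(y,\z)=(\z-\lambda u)^2$ splits over $\F_q$. Moreover, \eqref{vieta} gives
$3u=au^3-b$. This proves (ii) and the ``only if'' part of (i).

\medskip
$3^\circ$ Assume that $P(y,\z)$ splits over $\F_q$ for every $y\in T$, and suppose that
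$g(u)=g(v)$ for distinct $u,v\in\mu$. Then \eqref{cubic} holds for some $w$. We have
$\lambda v\in\F_q$, so $w=v$ by \eqref{conj}, and the cubic is $(\x-u)(\x-v)^2$. By
symmetry, the same cubic is $(\x-v)(\x-u)^2$, which is impossible. Thus $g$ is
injective, and $f$ is a PP.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The case $\Delta=0$}\

\medskip
Conditions (I) and (II) imply $\Delta=0$, whereas (III) implies $\Delta=-36\ne0$. So
here we must show that $f$ is a PP if and only if (I) or (II) holds.

\medskip
{\bf Case 1.} Let $a=b=0$. Then $h=\x^2$ and $g(u)=u^3$. By Lemma~\ref{L3.1}, $f$ is a
PP if and only if $3\nmid q+1$.

\medskip
{\bf Case 2.} Let $a=1$ (cf.\ \cite[Theorem~5.1]{Zie13}). Then $g(u)=u$, so $f$ is a PP
if and only if $h$ has no root in $\mu$. Write $h=(\x-r)(\x-r^{-1})$. The roots lie in
$\mu$ exactly when $r^{-1}=\bar r$. Hence $f$ is a PP if and only if $h$ has two
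distinct roots in $\F_q$.

\medskip
{\bf Case 3.} Let $a\ne0,1$ and $b^2=a^2+3a$. Write $h=(\x-r)(\x-s)$. Here $r\ne s$,
because $(r-s)^2=b^2-4a=a(a-1)$. With $\y_1=\y+b/a$ and $\z_1=\z+a-1$, we have
\begin{equation}\label{lines}
P=\z_1^2+b\y_1\z_1+a\y_1^2=(\z_1-r\y_1)(\z_1-s\y_1).
\end{equation}
Indeed, the middle expression expands to \eqref{P}, its coefficient of $\z$ being
$2(a-1)+b^2/a=3a+1=b^2-a^2+1$.

Suppose that $r,s\in\F_q$. Since $h(1)h(-1)=(a+1)^2-b^2=1-a\ne0$, neither root lies in
$\mu$. By \eqref{lines} and Lemma~\ref{L3.2}(i), $f$ is a PP.

Suppose instead that $r,s\notin\F_q$, and choose $y\in T$ with $y\ne-b/a$. The root
$1-a+r(y+b/a)$ of $P(y,\z)$ lies outside $\F_q$. By Lemma~\ref{L3.2}(i), $f$ is not a PP.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The case $\Delta\ne0$, sufficiency}\

\medskip
Recall that for odd $q$, the polynomial $\x^2+3$ is irreducible over $\F_q$ if and only
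if $q\equiv-1\pmod6$. Assume (III). The roots $\pm r$ of $h=\x^2+3$ then satisfy
$\bar r=-r$ and $r\bar r=3\ne1$, so they are not in $\mu$. For $u\in\mu$,
\[
P(u+\bar u,\z)=(\z-4)^2+3(u-\bar u)^2 .
\]
The roots $4\pm r(u-\bar u)$ of this polynomial are fixed by conjugation, so they lie in
$\F_q$. By Lemma~\ref{L3.2}(i), $f$ is a PP.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The case $\Delta\ne0$, necessity}\label{s3.4}\

\medskip
Let $f$ be a PP with $\Delta\ne0$. We deduce (III) by counting the $\F_q$-rational
points of the projective conic $\mathcal C$ defined by $P$.

\medskip
$1^\circ$ \emph{$\mathcal C$ has at most $q+1$ rational points.} Write
$P=\z^2+b\y\z+a\y^2+A\z+B\y+C$, where
\[
A=b^2-a^2+1,\qquad B=b(a+1),\qquad C=b^2+(a-1)^2.
\]
Expanding in powers of $b^2$ gives
\begin{equation}\label{disc}
B^2-bAB+aA^2+(b^2-4a)C=(a-1)^3(a^2+3a-b^2)=-(a-1)^2\Delta\ne0.
\end{equation}
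If $P=(\z+r\y+m)(\z+s\y+n)$ over some extension of $\F_q$, then $b=r+s$, $a=rs$,
$A=m+n$, $B=rn+sm$ and $C=mn$. Hence
\[
B^2-bAB+aA^2=(B-rA)(B-sA)=-(r-s)^2mn=-(b^2-4a)C,
\]
contrary to \eqref{disc}. So $\mathcal C$ is absolutely irreducible, and the claim is
the familiar bound for such a conic. (Of the $q+1$ rational lines through a rational
point of $\mathcal C$, the tangent contains no other point of $\mathcal C$, and each of
the rest contains at most one.)

\medskip
$2^\circ$ \emph{If $u\in\mu\setminus\{\pm1\}$ and $y=u+\bar u$, then $P(y,\z)$ has two
distinct roots in $\F_q$.} Otherwise $b=au^3-3u$ by Lemma~\ref{L3.2}. Subtract the
conjugate equation and divide by $u-\bar u$. The result is $a(u^2+1+\bar u^2)=3$, that
is, $ay^2=a+3$. It follows that
\[
b=au^3-au(u^2+1+\bar u^2)=-ay.
\]
Thus $b^2=a^2y^2=a^2+3a$, contrary to $\Delta\ne0$.

\medskip
$3^\circ$ By $2^\circ$ and Lemma~\ref{L3.2}(i), for every $u\in\mu$ the conic has at
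least $|\{u,\bar u\}|$ affine rational points on the line $\y=u+\bar u$. The sets
$\{u,\bar u\}$ partition $\mu$, and different sets give different lines. This accounts
for $q+1$ rational points of $\mathcal C$, and by $1^\circ$ there are no others. We draw
two conclusions.

First, $\mathcal C$ has no rational point at infinity. Since the quadratic part of $P$
is $\z^2+b\y\z+a\y^2$, this means that $h$ is irreducible over $\F_q$.

Second, $P(u+\bar u,\z)$ has a double root for $u=1$ and for $u=-1$. By
Lemma~\ref{L3.2}(ii),
\[
b=a-3\quad\text{and}\quad b=3-a.
\]
Now $2(a-1)=a+b+1=h(1)\ne0$, so $q$ is odd, and therefore $(a,b)=(3,0)$. As $h=\x^2+3$
is irreducible, $q\equiv-1\pmod6$. Thus (III) holds, and Theorem~\ref{T2.1} is proved.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems A and B}\label{s4}

\begin{proof}[Proof of Theorem A]
For odd $q$, the polynomial $h$ has two distinct roots in $\F_q$ exactly when $b^2-4a$
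is a nonzero square. This discriminant equals $a(a-1)$ if $b^2=a^2+3a$, and $b^2-4$ if
$a=1$. So (I) says that (i) or (ii) holds. Condition (II) is (iv), and (III) is (iii).
\end{proof}

\begin{proof}[Proof of Theorem B]
For even $q$, condition (III) cannot hold, and $h$ has two distinct roots in $\F_q$
exactly when $b\ne0$ and $\Tr(a/b^2)=0$. The requirement $q>2$ in (i) and (ii) is
redundant, since each provides a nonzero element of trace $0$.

If $a=1$, then (I) is (ii), because $\Tr(1/b^2)=\Tr(1/b)$ for $b\ne0$. If $a\ne0,1$,
then $\Delta=0$ means $b^2=a^2+a$, in which case $b\ne0$ and $a/b^2=1/(a+1)$; so (I) is
(i). If $a=0$, then (I) fails, and (i) says that $b=0$ and $\Tr(1)=0$. The last equation
holds exactly when $q$ is a power of $4$, so here (i) is (II).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Final Remark}

In \cite{Hou3}, the factors $a-1$ and $b^2-a^2-3a$ emerge at the end of the power sum
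computations. By \eqref{disc}, they are the factors of the discriminant of the conic
$P=0$. The isolated example $3\x+\x^{2q-1}$ is the one permutation whose conic is
absolutely irreducible, and it arises as the case of equality in the count of
Subsection~\ref{s3.4}. The hypothesis $a,b\in\F_q$ is what makes $\lambda v+\lambda w$
and $\lambda v\cdot\lambda w$ functions of $u+\bar u$ alone. For this reason the
argument, as it stands, does not give the later extension \cite{Hou4} to
$a,b\in\F_{q^2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
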